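\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\mcb}{\mathcal{B}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mcm}{\mathcal{M}}
\newcommand{\tc}{\widetilde{\mathcal{C}}}
\newcommand{\tm}{\widetilde{\mathcal{M}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bd}{\overline{\partial}}
\newcommand{\Tor}{\operatorname{Tor}}

\title{Minimal free resolutions for all strongly connected digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

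\begin{document}

\begin{abstract}
O'Carroll and Planas-Vilanova resolved the lattice ideal of a strongly
connected weighted digraph by a complex that is minimal only when every
arc is present. We give a minimal free resolution for every strongly
connected digraph, over every field. The Betti numbers do not depend on
the weights and are computed from the directed cycles. We obtain a
counting formula for semicomplete digraphs, and we classify the complete
intersections and the Gorenstein ideals. No field-independent formula
exists in general: the minimal resolution of every squarefree monomial
ideal is a block of one of these resolutions.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the minimal free resolution of the ideal
$I(\mcl)$ of the column lattice $\mcl$ of the Laplacian matrix of an
arbitrary strongly connected weighted digraph $G$. It also settles
whether this resolution has, in general, a combinatorial description
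independent of the field. (Terminology is fixed in
Section~\ref{prelim}.)

We begin with the earlier work.

Cori, Rossin and Salvy \cite{crs} attached binomial ideals to the
sandpile model on a graph; see also the survey \cite{ppw}. Postnikov and
Shapiro \cite{ps} studied the companion monomial ideal $M_G$, the
parking function ideal. They resolved it minimally when all arcs are
present, and asked for the minimal resolution for a general digraph.
For undirected graphs, Manjunath and Sturmfels \cite{ms} resolved
$I(\mcl)$ minimally in the complete case. The connected case was solved
for both ideals by Manjunath, Schreyer and Wilmes \cite{msw} and by
Mohammadi and Shokrieh \cite{mos1,mos2}, and for $M_G$ by Dochtermann
and Sanyal \cite{ds}. There the Betti numbers count acyclic
orientations. For strongly connected digraphs, O'Carroll and
Planas-Vilanova \cite{op} proved that the complex Cyc of cyclically
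ordered partitions resolves $I(\mcl)$, and that it is minimal exactly
when all arcs are present.

Our main theorem (Theorem~\ref{main}) places no further hypothesis on
$G$. It gives a minimal free resolution whose basis consists of certain
cyclically ordered partitions, and whose matrices consist of normalized
minors of the matrices of Cyc. Its ranks are
\[
\beta_k(G)=\sum_{w\in W}\dim_\K\widetilde H_{k-1}(\Delta_w;\K).
\]
Here $W$ is an explicit finite set of functions on the directed cycles,
and $\Delta_w$ is the complex of sets of arcs that meet each directed
cycle $\gamma$ at most $w(\gamma)$ times. In particular, the weights
play no role. We also obtain the minimal resolution of $M_G$ for every
digraph (Corollary~\ref{parking}).

The undirected case suggests that these homology groups should be
replaced by a count. We do this for semicomplete digraphs, which include
the strongly connected tournaments (Theorem~\ref{semi}), and for the
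last Betti number of any $G$ (Theorem~\ref{type}). We also prove a
product formula and classify the complete intersections and the
Gorenstein ideals (Section~\ref{structure}). In general, however, no
such count exists. Theorem~\ref{universal} finds the minimal resolution
of an arbitrary squarefree monomial ideal inside that of a digraph. So
the problem of Postnikov and Shapiro contains the problem of resolving
all monomial ideals, and the Betti numbers can depend on any prime.

The main theorem has two ingredients, both with precedents. The first is
to work with one variable per arc and specialize afterwards, as
Mohammadi and Shokrieh \cite{mos2} did for undirected graphs. The
resulting complex is cellular in the sense of \cite{bs}, and is akin to
those of \cite{bps,hhl}. The second is Gaussian elimination in a
resolution. General formulas of this kind are known for monomial ideals
\cite{emo} and for lattice ideals \cite{lmo}. For toric subvarieties,
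Favero and Sapronov \cite{fs} relate Betti numbers to the topology of a
stratified torus, and Han \cite{han} minimizes the resolutions of
\cite{hhl} by homological perturbation. We claim no novelty for the
elimination itself. The point is that a single elimination, made before
the weights are chosen, serves for all weights. To our knowledge, this
and the results of Sections~\ref{structure}--\ref{univ} are new.

As in \cite{op}, we use the columns of the Laplacian matrix. If $G$ is
Eulerian, its row lattice is the column lattice of the reversed digraph,
so it is covered too. We do not treat other row lattices.

The last section lists the Betti numbers of all strongly connected
digraphs on four vertices.

\section{Notations and Preliminaries}\label{prelim}

\subsection{General setting}\label{setting}

Let $\K$ be a field. Unless otherwise stated, $G$ is a strongly
connected digraph without loops on $[n]=\{1,\dots,n\}$, $n\geq2$, with
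arc set $E$. Each arc $(i,j)$ has a positive integer weight $a_{ij}$,
and $a_{ij}=0$ for $(i,j)\notin E$. The Laplacian matrix $L$ is given by
$(Lz)_i=\sum_ja_{ij}(z_i-z_j)$. Put $\mcl=L\Z^n$,
$A=\K[x_1,\dots,x_n]$ and
$I(\mcl)=(x^\alpha-x^{\alpha'}\mid\alpha-\alpha'\in\mcl)$.
We write $\chi_S$ for the incidence vector of a set $S$, and $\one$ for
a vector of ones. For disjoint $I,J\subseteq[n]$, and for
$C\subseteq[n]$ with complement $\overline C$, set
\[
x^{I\to J}=\prod_{i\in I,\,j\in J}x_i^{a_{ij}},\qquad
f_C=x^{C\to\overline C}-x^{\overline C\to C}.
\]
By \cite[Sections 2.7 and 4.5]{op}, the ideal $I(\mcl)$ is homogeneous
for a positive grading, has height $n-1$, and is generated by the $f_C$.
(For $n=2$ this is immediate.) As for any lattice ideal, no variable is
a zero divisor modulo $I(\mcl)$. We write
\[
\beta_k(G)=\dim_\K\Tor_k^A(A/I(\mcl),\K),\qquad
\beta_G(q)=\sum_k\beta_k(G)q^k.
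\]

\subsection{Directed cycles and the ring of arcs}

A \emph{cycle} always means a directed cycle, possibly of length two,
viewed as a set of arcs. For $h\in\R^E$ and a cycle $\gamma$, put
$h(\gamma)=\sum_{e\in\gamma}h_e$. Define $\delta:\R^n\to\R^E$ by
$(\delta z)_{ij}=z_i-z_j$. Then $(\delta z)(\gamma)=0$ for every cycle.

\begin{lemma}\label{potential}
If $h(\gamma)\geq0$ for all cycles $\gamma$, then $\delta z\leq h$ for
some $z\in\R^n$, which can be taken integral if $h$ is. If
$h(\gamma)=0$ for all $\gamma$, then $\delta z=h$.
\end{lemma}
\begin{proof}
Let $z_i$ be the least $h$-length of a directed walk from $i$ to $n$.
Then $z_i\leq h_{ij}+z_j$. In the second case, $h-\delta z\geq0$ has sum
zero on every cycle, and every arc lies on a cycle.
\end{proof}

Let $\Lambda=\delta\Z^n$ and $\Gamma=\Z^E/\Lambda$. By the lemma, an
element of $\Gamma$ can be identified with the function that it defines
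on the cycles. The ring $B=\K[y_e\mid e\in E]$ is $\Gamma$-graded, and
only the constants have degree zero. Let $I(\Lambda)\subset B$ be the
lattice ideal of $\Lambda$; it has height $n-1$. By the lemma again,
$R=B/I(\Lambda)$ is the semigroup ring of
\[
Q=\{w\in\Gamma\mid w(\gamma)\geq0\text{ for all cycles }\gamma\}.
\]
For $w\in Q$, consider the simplicial complex
\[
\Delta_w=\{S\subseteq E\mid |S\cap\gamma|\leq w(\gamma)
\text{ for all cycles }\gamma\}.
\]
Its faces are the sets $S$ with $w-\chi_S\in Q$. So the degree $w$ part
of the Koszul complex of $R$ is the augmented chain complex of
$\Delta_w$, shifted by one. This gives the standard formula
(cf.\ \cite[Theorem 9.2]{mist})
\begin{equation}\label{koszul}
\Tor_k^B(R,\K)_w\cong\widetilde H_{k-1}(\Delta_w;\K).
\end{equation}

\subsection{A criterion for acyclicity}\label{criterion}

We use two standard facts.
\begin{itemize}
\item[(i)] Let $0\to F_c\to\dots\to F_0$ be a complex of finitely
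generated free $A$-modules that becomes acyclic at every prime of height
less than $c$. Then it is acyclic. This is the acyclicity lemma of
Peskine and Szpiro (see \cite[Section 1.4]{bh}).
\item[(ii)] Let $\mcf$ be a finite free resolution of $R$ over $B$, let
$\psi:B\to A$ be a homomorphism, and let $\mathfrak p\subset A$ be a
prime not containing $\psi(I(\Lambda))$. Then
$(\mcf\otimes_BA)_{\mathfrak p}$ is contractible. Indeed, $\mcf$
localized at $\psi^{-1}(\mathfrak p)$ is a bounded exact complex of free
modules.
\end{itemize}

\section{The Cyc complex over the ring of arcs}

\subsection{Partitions and their degrees}

Let $\mcb_k$ be the set of partitions $P=(I_1,\dots,I_{k+1})$ of $[n]$
into $k+1$ non-empty blocks, taken up to cyclic rotation and written
with $n\in I_{k+1}$. Let $F(P)$ be the set of \emph{forward} arcs, those
going from a block $I_s$ to a block $I_t$ with $s<t$. Let $w_P\in Q$ be
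the class of $\chi_{F(P)}$, so that
\[
w_P(\gamma)=|F(P)\cap\gamma|.
\]
Let $W$ be the set of the distinct functions $w_P$. Write $y^{I\to J}$
for the product of the $y_{ij}$ over the arcs from $I$ to $J$.

\begin{definition}
Let $\tc_k$ be the free $B$-module with basis $\mcb_k$, where $P$ has
degree $w_P$, and set
\begin{align}\label{diff}
\partial_k(I_1,\dots,I_{k+1})={}&\sum_{s=1}^k(-1)^{s-1}y^{I_s\to I_{s+1}}
(I_1,\dots,I_s\cup I_{s+1},\dots,I_{k+1})\\
&-y^{I_{k+1}\to I_1}(I_2,\dots,I_k,I_1\cup I_{k+1}).\notag
\end{align}
\end{definition}

Define $\varphi:B\to A$ by $\varphi(y_{ij})=x_i^{a_{ij}}$. Then
$\tc\otimes_BA$ is the complex Cyc of \cite{op}.

\subsection{Exactness}

The second assertion below is the main theorem of \cite{op}. Given the
generators of $I(\mcl)$, it follows quickly from the first.

\begin{proposition}\label{exact}
The complex $\tc$ is a $\Gamma$-graded free resolution of $R$. The
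complex $\tc\otimes_BA$ is a free resolution of $A/I(\mcl)$.
\end{proposition}
\begin{proof}
The hyperplanes $z_i-z_j=c$, for $i\neq j$ and $c\in\Z$, triangulate
$\R^n/\R\one$; this is the affine Coxeter complex of type $A$. Each
$k$-simplex can be written uniquely as
\[
\sigma(z,P)=[\,z+\chi_{I_1},\ z+\chi_{I_1\cup I_2},\ \dots,\ z+\chi_{[n]}\,],
\qquad z\in\Z^n/\Z\one,\quad P\in\mcb_k.
\]
Label it with the coordinatewise maximum of $\delta$ over its vertices,
which is $\delta z+\chi_{F(P)}$.

Omitting the $s$-th vertex, for $s\leq k$, merges $I_s$ with $I_{s+1}$
and lowers the label by one on the arcs from $I_s$ to $I_{s+1}$.
Omitting the last vertex gives
$\sigma(z+\chi_{I_1},(I_2,\dots,I_k,I_1\cup I_{k+1}))$, and lowers the
label by one on the arcs from $I_{k+1}$ to $I_1$. The vertices of this
face are cyclically shifted, so its sign is $(-1)^k(-1)^{k-1}=-1$.

Fix $h\in\Z^E$. The part of $\tc$ whose degree is the class of $h$ has
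as a basis the elements $y^{h-\delta z-\chi_{F(P)}}P$, one for each
simplex $\sigma(z,P)$ with label at most $h$. By the previous paragraph,
$\partial$ acts on them as the simplicial boundary. These simplices
triangulate the convex set $\{z\mid\delta z\leq h\}$, which is empty or
contractible. Hence $\tc$ is an acyclic complex, and $H_0(\tc)$ is $B$
with any two monomials of the same degree identified. Thus
$H_0(\tc)=R$.

It follows that $\varphi(I(\Lambda))A=(f_C\mid C\subseteq[n])=I(\mcl)$.
This ideal has height $n-1$, the length of $\tc$. Now apply (i) and (ii)
of Section~\ref{criterion}.
\end{proof}

\section{The minimal free resolution}

\subsection{Critical partitions}

Let $\bd$ be the differential of $\tc\otimes_B\K$. It is obtained from
\eqref{diff} by keeping the terms that merge a block with the next one
when no arc goes from the former to the latter. Fix a total order on
each $\mcb_k$, for example the size-reverse lexicographic one of
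\cite{op}. The \emph{last term} of a nonzero vector of $\K^{\mcb_k}$ is
the largest element of its support.

\begin{definition}
Let $Z_k$ be the set of last terms of elements of $\ker\bd_k$, and let
$U_k\subseteq Z_k$ be the set of last terms of elements of
$\operatorname{im}\bd_{k+1}$. Put $T_k=\mcb_k\setminus Z_k$ and
$N_k=Z_k\setminus U_k$. The elements of $N_k$ are the \emph{critical}
partitions.
\end{definition}

We write $\partial_k[U,T]$ for the submatrix with rows $U$ and columns
$T$. An empty matrix has determinant $1$.

\begin{lemma}\label{unit}
The matrix $D_k=\partial_k[U_{k-1},T_k]$ is square, and its determinant
is a nonzero element of $\K$.
\end{lemma}
\begin{proof}
A subspace has as many last terms as its dimension. So
$|T_k|=\operatorname{rank}\bd_k=|U_{k-1}|$. If $c\neq0$ is supported on
$T_k$, then $\bd_kc\neq0$, and the last term of $\bd_kc$ lies in
$U_{k-1}$. Thus $\bd_k[U_{k-1},T_k]$ is invertible. Hence $\det D_k$ has
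a nonzero constant term. Being homogeneous, it is constant.
\end{proof}

\subsection{Statement of the main result}

Let $\tm_k$ be the free $B$-module with basis $N_k$. For $P\in N_k$, set
\begin{equation}\label{minors}
d_k(P)=\sum_{P'\in N_{k-1}}
\frac{\det\partial_k[U_{k-1}\cup\{P'\},\,T_k\cup\{P\}]}{\det D_k}\;P',
\end{equation}
where the row $P'$ and the column $P$ are placed last. None of these
data involves the weights. Let $\mcm=\tm\otimes_BA$ be the result of
substituting $x_i^{a_{ij}}$ for $y_{ij}$.

\begin{theorem}\label{main}
Let $G$ be any strongly connected weighted digraph and $\K$ any field.
\begin{itemize}
\item[$(a)$] $\tm$ is a minimal free resolution of $R$, and $\mcm$ is a
minimal free resolution of $A/I(\mcl)$. In the grading by $\Z^n/\mcl$,
the basis element $P$ has the degree of
$\prod_{(i,j)\in F(P)}x_i^{a_{ij}}$.
\item[$(b)$] For each $w\in Q$, the number of $P\in N_k$ with $w_P=w$ is
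$\dim_\K\widetilde H_{k-1}(\Delta_w;\K)$. Consequently,
\[
\beta_k(G)=\sum_{w\in W}\dim_\K\widetilde H_{k-1}(\Delta_w;\K),
\]
and the Betti numbers do not depend on the weights.
\end{itemize}
\end{theorem}

\subsection{Proof of the main theorem}

\begin{proof}
Since $D_{k+1}$ is invertible over $B$, the set
$N_k\cup T_k\cup\partial(T_{k+1})$ is a homogeneous basis of $\tc_k$.
So the sets $T_k\cup\partial(T_{k+1})$ span a contractible subcomplex,
and the quotient of $\tc$ by it is free on the sets $N_k$.

To compute the differential of $P\in N_k$ in the quotient, subtract from
$\partial P$ the combination of $\partial(T_k)$ that clears its
coordinates in $U_{k-1}$. Then discard the coordinates in $T_{k-1}$. The
resulting matrix is
\begin{equation}\label{schur}
\partial_k[N_{k-1},N_k]-\partial_k[N_{k-1},T_k]\,D_k^{-1}\,
\partial_k[U_{k-1},N_k].
\end{equation}
By Schur's determinant formula, this is \eqref{minors}. Thus the
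quotient is $\tm$, and $\tc\to\tm$ remains a quasi-isomorphism after
every base change. By Proposition~\ref{exact}, $\tm$ resolves $R$ and
$\mcm$ resolves $A/I(\mcl)$.

Base change to $\K$ gives
\[
\dim H_k(\tm\otimes\K)=\dim H_k(\tc\otimes\K)=|Z_k|-|U_k|=|N_k|.
\]
Hence the differential of $\tm\otimes\K$ vanishes, and $\tm$ is minimal.
As all weights are positive, $\varphi$ maps each variable into
$(x_1,\dots,x_n)$, so $\mcm$ is minimal too. The map
$\Z^E\to\Z^n$ induced by $\varphi$ on exponents sends $\delta z$ to
$Lz$, which gives the grading. This proves $(a)$. Part $(b)$ follows
from the minimality of $\tm$ and \eqref{koszul}.
\end{proof}

\begin{example}
Let $G$ be the cycle with arcs $12,23,31$, and order the partitions by
$(12,3)<(2,13)<(1,23)$ and $(2,1,3)<(1,2,3)$. Then
$\bd(2,1,3)=(12,3)-(2,13)-(1,23)$ and $\bd(1,2,3)=0$. So
$T_2=\{(2,1,3)\}$ and $U_1=\{(1,23)\}$, and
\[
d_2(1,2,3)=(y_{12}-y_{23})(12,3)+(y_{23}-y_{31})(2,13).
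\]
Thus $\tm$ is a Koszul complex. The complexes $\Delta_w$ for
$w=0,1,2$ are $\{\varnothing\}$, three points and a circle, in agreement
with $\beta_G=1+2q+q^2$.
\end{example}

\subsection{First consequences}

\begin{corollary}\label{mono}
Reversing all arcs of $G$ leaves $\beta_G$ unchanged. If $G'$ is
obtained from $G$ by adding arcs, then $\beta_k(G)\leq\beta_k(G')$ for
all $k$.
\end{corollary}
\begin{proof}
The sum in Theorem~\ref{main}$(b)$ may be taken over all of $Q$, and
then it depends only on which sets of arcs are cycles. For the second
claim, specialize the complex $\tc$ of $G'$ by $\varphi$ on the old arcs
and by $y_e\mapsto1$ on the new ones. This gives the Cyc complex of $G$.
So the same specialization of the complex $\tm$ of $G'$ is a free
resolution of $A/I(\mcl)$.
\end{proof}

Now let $H$ be any weighted digraph on $[n]$. Its parking function ideal
is
\[
M_H=(x^{C\to\overline C}\mid\varnothing\neq C\subseteq[n-1])
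\subseteq\K[x_1,\dots,x_{n-1}].
\]
This is the unit ideal unless $n$ can be reached from every vertex, so
assume that it can. Adding all missing arcs out of $n$ gives a strongly
connected digraph $G$ with $M_G=M_H$.

\begin{corollary}\label{parking}
With this $G$, the complex $\mcm/x_n\mcm$ is a minimal
$\Z^{n-1}$-graded free resolution of $\K[x_1,\dots,x_{n-1}]/M_H$, in
which $P$ has degree $\prod_{(i,j)\in F(P)}x_i^{a_{ij}}$.
\end{corollary}
\begin{proof}
For $\varnothing\neq C\subseteq[n-1]$, the variable $x_n$ divides
$x^{\overline C\to C}$. So $I(\mcl)+(x_n)=M_HA+(x_n)$. Since $x_n$ is
regular modulo $I(\mcl)$, we get a minimal resolution. Modulo $x_n$, the
last term of \eqref{diff} vanishes and the others preserve the stated
degree. Hence so does \eqref{schur}.
\end{proof}

\section{Complete intersections and Gorenstein ideals}\label{structure}

\subsection{A product formula}

A \emph{separation} of $G$ is a partition $[n]=X\cup\{v\}\cup Y$, with
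$X$ and $Y$ non-empty, such that no arc goes from $X$ to $Y$. Arcs from
$Y$ to $X$ are allowed. Let $G_X$ be obtained by contracting
$\overline X$ to one vertex, deleting loops and merging parallel arcs.
Define $G_Y$ likewise. Both are strongly connected. This splitting is
familiar in the structure theory of digraphs; see, e.g., \cite{bcs}.

\begin{theorem}\label{product}
For every separation, $\beta_G=\beta_{G_X}\,\beta_{G_Y}$.
\end{theorem}
\begin{proof}
Take the complex $\tm$ of $G_X$. For the variable of each arc of $G_X$,
substitute the product of the $x_i^{a_{ij}}$ over the arcs $(i,j)$ of
$G$ that map to it. This gives a complex $\mcf_X$ over $A$, of length at
most $|X|$, with entries in $(x_1,\dots,x_n)$. We have
$H_0(\mcf_X)=A/I_X$, where $I_X=(f_C\mid C\subseteq X)$. Define $\mcf_Y$
and $I_Y$ in the same way.

Let $C_1\subseteq X$, $C_2\subseteq Y$ and
$D=\overline{C_1\cup C_2}$. As $x^{C_1\to C_2}=1$, expanding both sides
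shows that
\[
f_{C_1\cup C_2}=x^{C_2\to D}f_{C_1}+x^{D\to C_1}f_{C_2}.
\]
Since also $f_{\overline C}=-f_C$, we obtain $I_X+I_Y=I(\mcl)$.

The complex $\mcf_X\otimes_A\mcf_Y$ has length at most $n-1$, and its
zeroth homology is $A/I(\mcl)$. A prime of height less than $n-1$ fails
to contain $I_X$ or $I_Y$. At such a prime one factor is contractible,
by Section~\ref{criterion}(ii), and hence so is the product. By
Section~\ref{criterion}(i), the product is a resolution, and it is
minimal.
\end{proof}

\subsection{Complete intersections}

A \emph{butterfly contraction} contracts an arc that is the only arc
leaving its tail or the only arc entering its head. For $n\geq3$, such
an arc $e$ gives a separation in which one of $G_X,G_Y$ has two vertices
and the other is $G/e$. Hence
\begin{equation}\label{butterfly}
\beta_G=(1+q)\,\beta_{G/e}.
\end{equation}
For row lattices, a different characterization of complete intersections
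is given in \cite[Section 8]{ppw}.

\begin{theorem}\label{ci}
The ideal $I(\mcl)$ is a complete intersection if and only if $G$ can be
reduced to a cycle of length two by butterfly contractions.
\end{theorem}
\begin{proof}
Put $\varepsilon(G)=\beta_1(G)-(n-1)\geq0$. It vanishes exactly for
complete intersections, and in particular for $n=2$. By
Theorem~\ref{product}, $\varepsilon(G)=\varepsilon(G_X)+\varepsilon(G_Y)$
for any separation, and butterfly contractions preserve $\varepsilon$.
So it suffices to find a butterfly contraction when $\varepsilon(G)=0$
and $n\geq3$.

First, such a $G$ has a separation. Otherwise no term of $\bd_2$ would
be a partition with a singleton block. There are $n$ such partitions in
$\mcb_1$, and $\bd_1=0$. So we would have $\beta_1(G)\geq n$.

Choose a side of a separation that is as small as possible, over all
separations. Reversing all arcs if necessary, we may suppose that it is
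the side $X$ of $(X,v,Y)$. If $|X|=1$, we are done. Otherwise $G_X$ has
at least three vertices and $\varepsilon(G_X)=0$, so it has a separation
$(X',v',Y')$. Let $*$ be the contracted vertex.

If $v'\neq*$, one of $X',Y'$ avoids $*$. That set lies in
$X\setminus\{v'\}$ and is a side of a separation of $G$ at $v'$. If
$v'=*$, then $X'\subsetneq X$, and every arc of $G$ leaving $X'$ ends at
$v$. So $X'$ is a side of a separation of $G$ at $v$. Both cases
contradict the choice of $X$.
\end{proof}

\subsection{The Cohen--Macaulay type}

Call $P\in\mcb_{n-1}$ \emph{coherent} if every arc lies on a cycle
$\gamma$ with $w_P(\gamma)=1$. Up to reversing the order, these are the
coherent cyclic orders of Bessy and Thomass\'e \cite{bt}.

\begin{theorem}\label{type}
The type $\beta_{n-1}(G)$ is the number of distinct functions $w_P$ with
$P$ coherent. The ring $A/I(\mcl)$ is Gorenstein if and only if some set
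of arcs meets every cycle exactly once.
\end{theorem}
\begin{proof}
By Theorem~\ref{main}, $R$ and $A/I(\mcl)$ are Cohen--Macaulay of the
same type. The semigroup $Q$ is normal. By the theorem of Danilov and
Stanley \cite[Theorem 6.3.5]{bh}, the canonical module of $R$ is spanned
by the interior points of $Q$, that is, by the $w$ with
$w(\gamma)\geq1$ for all $\gamma$. Such a $w$ is a minimal generator
exactly when every arc lies on a cycle with $w(\gamma)=1$.

The forward arcs of any linear order of $[n]$ meet every cycle. So
$w_P$ is a minimal generator for each coherent $P$.

Conversely, let $h\in\Z^E$ represent a minimal generator $w$. Apply
Lemma~\ref{potential} to $h-\frac1n\one$. This gives a real $z$ with
$h-\delta z>0$ in every coordinate. We may assume that $z_n=0$ and that
the fractional parts of the $z_i$ are distinct. Each arc lies on a cycle
along which $h-\delta z$ sums to $1$, so all entries of $h-\delta z$ lie
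in $(0,1)$. Therefore
\[
h=\lceil\delta z\rceil=\delta\lfloor z\rfloor+\chi_{F(P)},
\]
where $P$ lists the vertices by decreasing fractional part. Thus
$w=w_P$, and $P$ is coherent.

If a set $S$ of arcs meets every cycle once, the interior of $Q$ is
$\chi_S+Q$, and the type is $1$. Suppose conversely that $w_P$ is the
only minimal generator. Given a cycle $\gamma$, order $[n]$ so that
$\gamma$ has exactly one forward arc. The forward arcs define an
interior point, which lies in $w_P+Q$. Hence $w_P(\gamma)=1$, and we can
take $S=F(P)$.
\end{proof}

The digraphs in the last statement are known as \emph{weightable}; their
structure is described in \cite{sey,bcs}.

\begin{remark}
Let $G'$ be obtained from $G$ by adding the reverse of every arc. By
Theorem~\ref{main}, $\beta_{G'}$ is given by the formula of
\cite{msw,mos1} for the underlying undirected graph, whatever the
weights. By Corollary~\ref{mono}, it bounds $\beta_G$ coefficientwise.
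Equality holds only if $G=G'$. Indeed, every cyclic order is coherent
for $G'$. But if $(i,j)\in E$ and $(j,i)\notin E$, then an order in
which $j$ immediately follows $i$ is not coherent for $G$. So
$\beta_{n-1}(G)<\beta_{n-1}(G')$.
\end{remark}

\section{Semicomplete digraphs}

\subsection{Strong partitions}

In this section $G$ is \emph{semicomplete}: any two vertices are joined
by an arc in at least one direction. Call a cyclically ordered partition
\emph{strong} if each block induces a strongly connected digraph.

Let $P=(I_1,\dots,I_m)$ be strong, with $m\geq2$, and put
$I_{s+m}=I_s$ for all $s\in\Z$. Let $g(s)$ be the least $t$ such that
some arc goes from $I_a$ to $I_b$ with $s\leq a<b<t$. The map $g$ is
nondecreasing, $g(s+m)=g(s)+m$, and $s+2\leq g(s)\leq s+m$. The last
inequality holds because some arc leaves $I_s$.

The decreasing sequence of $m$-periodic sets $g^j(\Z)$ stabilizes at a
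set $\Omega$. Let $p=|\Omega/m\Z|$. On $\Omega$ the map $g$ is an
increasing bijection. So it advances every element by the same number
$\ell$ of places in $\Omega$, and $1\leq\ell\leq p$. Define
\[
b_P(q)=\begin{cases}
(\ell-1)\,q^{2p/\ell-1}&\text{if $\ell$ divides $p$,}\\
q^{2\lfloor p/\ell\rfloor}&\text{otherwise.}
\end{cases}
\]

\subsection{The counting formula}

We need the following theorem of Adamaszek, Adams, Frick, Peterson and
Previte-Johnson \cite[Section 3]{aafpp}. For $2\leq\ell\leq p$, consider
the complex on $\Z/p$ whose facets are the runs of $p-\ell+1$
consecutive vertices. If $\ell$ divides $p$, it is homotopy equivalent
to a wedge of $\ell-1$ spheres of dimension $2p/\ell-2$. Otherwise it is
homotopy equivalent to a sphere of dimension $2\lfloor p/\ell\rfloor-1$.
The retraction in the proof below is a form of their removal of
dominated vertices.

\begin{theorem}\label{semi}
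If $G$ is strongly connected and semicomplete then, over every field,
\[
\beta_G(q)=1+\sum_Pb_P(q),
\]
summed over the strong cyclically ordered partitions with at least two
blocks. Moreover, $\beta_{n-1}(G)$ is the number of Hamiltonian cycles
of $G$.
\end{theorem}
\begin{proof}
Given a cyclically ordered partition, replace each block by its strong
components, listed so that no arc goes from an earlier one to a later
one. This order is unique because $G$ is semicomplete. Call the result
the \emph{strong refinement}. The merges that occur in $\bd$ do not
change it. Hence $\tc\otimes\K$ is a direct sum of complexes indexed by
the strong partitions $P$. The one-block partition contributes $1$.

Fix a strong $P$ with $m\geq2$ blocks. A coarsening of $P$ is given by
the non-empty $m$-periodic set $S\subseteq\Z$ of those $s$ for which
$I_s$ starts a block. Its strong refinement is $P$ exactly when
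$t<g(s)$ for all consecutive elements $s<t$ of $S$. As $g$ is
nondecreasing, this says that $S$ meets every open interval $(s,g(s))$,
$s\in\Z$.

The coarsenings correspond to the faces of the simplex $\sigma(0,P)$,
whose vertices we index by $\Z/m$. So the summand of $P$ is the chain
complex of this simplex relative to the subcomplex $\Sigma$ generated by
the intervals $[g(s),s+m]$. Its $k$-th homology is
$\widetilde H_{k-1}(\Sigma;\K)$.

For $V=g^j(\Z)$, let $\Sigma_V$ be the complex on $V/m\Z$ generated by
the sets $V\cap[g(s),s+m]$ with $s\in V$. Thus $\Sigma_\Z=\Sigma$. Put
$V'=g(V)$, and for $s\in V$ let $\rho(s)$ be the largest element of $V'$
not exceeding $s$. Since $g(s)\in V'$, the map $\rho$ sends each
generating face into itself. So it is a deformation retraction onto the
subcomplex induced on $V'/m\Z$. That subcomplex is $\Sigma_{V'}$,
because
\[
V'\cap[g(s),s+m]\subseteq V'\cap[g(\rho(s)),\rho(s)+m].
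\]
By iteration, $\Sigma$ is homotopy equivalent to $\Sigma_\Omega$. The
latter has $p$ vertices, and its facets are the runs of $p-\ell+1$
consecutive ones. For $\ell=1$ it is a simplex. For $\ell\geq2$ the
quoted theorem applies. In all cases the summand contributes $b_P(q)$.

Finally, a summand has homology in degree $n-1$ exactly when $m=n$ and
$\Sigma$ is the boundary of the simplex, and this homology then has
dimension one. The condition means that $g(s)=s+2$ for all $s$, that is,
$P$ lists the vertices along a Hamiltonian cycle.
\end{proof}

\section{Every monomial ideal occurs}\label{univ}

\subsection{The digraph of a monomial ideal}

Let $\mathfrak a\subset\K[t]=\K[t_1,\dots,t_c]$ be generated by
non-constant squarefree monomials $m_1,\dots,m_r$, with $r\geq1$. (By
polarization, every monomial ideal reduces to this case.) Define a
digraph $G_{\mathfrak a}$ on $n=c+r+2$ vertices. We name each vertex by
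its variable: $u$, $s_1,\dots,s_r$, $t_1,\dots,t_c$ and $x_n$. The arcs
are:
\begin{itemize}
\item $u\to s_i$ for all $i$, of weight $1$;
\item $s_i\to t_j$ whenever $t_j$ divides $m_i$, of weight $1$;
\item $t_j\to u$ of weight $2$ and $t_j\to x_n$ of weight $1$, for all $j$;
\item arcs of weight $1$ from $x_n$ to all other vertices.
\end{itemize}
This digraph is strongly connected, and Corollary~\ref{parking} applies
to it with no arcs added.

\begin{theorem}\label{universal}
In the resolution $\mcm/x_n\mcm$ of $G_{\mathfrak a}$, keep only the
basis elements whose degree is $u^r$ times a squarefree monomial in the
$t_j$. The corresponding submatrices of the differentials form the
minimal free resolution of $\K[t]/\mathfrak a$, with homological degrees
raised by one and multidegrees multiplied by $u^r$.
\end{theorem}
\begin{proof}
Let $\mcf$ be the minimal resolution of the ideal
$M=M_{G_{\mathfrak a}}$ obtained by dropping the zeroth term of
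$\mcm/x_n\mcm$. Put $b=u^rt_1\cdots t_c$, and let $\mcf'$ be the
subcomplex spanned by the basis elements whose degree divides $b$. The
part of $\mcf'$ in a monomial degree $\mu$ is isomorphic to the part of
$\mcf$ in degree $\gcd(\mu,b)$. So $\mcf'$ is a minimal resolution of
the ideal $M'$ generated by those $x^{C\to\overline C}$ that divide $b$.
(This is the restriction lemma; see \cite{hhz}.)

Suppose that $x^{C\to\overline C}$ divides $b$, where $C$ is non-empty
and $x_n\notin C$. If $s_i\in C$, then $C$ contains every $t_j$ dividing
$m_i$, since $s_i$ does not divide $b$. If $t_j\in C$, then $u\in C$,
since otherwise $t_j$ would have exponent $3$. Hence $u\in C$ in every
case. Conversely, any $C$ with these closure properties gives the
divisor
\[
x^{C\to\overline C}=u^{r-|\{i\,\mid\,s_i\in C\}|}\prod_{t_j\in C}t_j
\]
of $b$. Therefore
\[
M'=\bigl(u^{r-|S|}\operatorname{lcm}(m_i\mid i\in S)\ \bigm|\
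S\subseteq[r]\bigr).
\]

Only $u$ and the $t_j$ occur in $M'$ and $\mcf'$, so we may work over
$\K[t,u]$. As $u$ is regular on $M'$, the complex $\mcf'/u\mcf'$ is a
minimal resolution of $M'/uM'$ over $\K[t]$. It splits according to the
degree in $u$, and its part of degree $r$ is the complex in the
statement. The parts of $M'$ of degrees $r$ and $r-1$ in $u$ are
$u^r\K[t]$ and $u^{r-1}\mathfrak a$. So the part of degree $r$ of
$M'/uM'$ is $u^r(\K[t]/\mathfrak a)$.
\end{proof}

\subsection{Dependence on the field}

\begin{corollary}\label{torsion}
For every prime $p$ there is a strongly connected digraph $G$ for which
$\beta_G$ differs in characteristics $p$ and $0$. For $p=2$ there is one
on $18$ vertices. For every $p$ there is also an Eulerian one with all
weights equal to $1$. For such a $G$, no complex of free $\Z[x]$-modules
yields the minimal resolution of $I(\mcl)$ over every field.
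\end{corollary}
\begin{proof}
Let $\mathfrak a$ be the Stanley--Reisner ideal of a simplicial complex
with $p$-torsion in its homology. By Hochster's formula
\cite[Corollary 5.12]{mist}, some multigraded Betti number of
$\mathfrak a$ is larger in characteristic $p$ than in characteristic
$0$. By Theorem~\ref{universal}, the same holds for
$M_{G_{\mathfrak a}}$. No multigraded Betti number of a monomial ideal
is smaller in characteristic $p$, by the universal coefficient theorem.
So a total Betti number differs, and Corollary~\ref{parking} transfers
this to $I(\mcl)$. The six-vertex real projective plane has ten minimal
non-faces, which gives $6+10+2=18$ vertices.

Next, replace each arc $e$ by as many directed paths of length two as
there are cycles through $e$, and give all the new arcs weight $1$. The
new digraph is Eulerian. By \eqref{butterfly}, $\beta_G$ is multiplied
by a power of $1+q$, so it still depends on the field. The last
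assertion follows by comparing ranks.
\end{proof}

In particular, the field-independent cellular resolutions and counting
formulas of the undirected case do not extend to all digraphs, nor even
to the Eulerian ones.

\section{An example: digraphs on four vertices}

On three vertices, the only digraph without a separation is the complete
one, with $\beta_G=1+3q+2q^2$. So if $n=4$ and $G$ has a separation,
Theorem~\ref{product} gives $(\beta_1,\beta_2,\beta_3)=(3,3,1)$ or
$(4,5,2)$.

Otherwise all in-degrees and out-degrees are at least two, and the
missing arcs form vertex-disjoint paths and cycles. This leaves ten
digraphs up to isomorphism. For them, the image of $\bd_2$ is spanned by
the partitions $(ab,cd)$ in which some block is not a cycle of length
two. So $\beta_1$ is $4$ plus the number of pairs of disjoint cycles of
length two. Also $\beta_2=\beta_1+\beta_3-1$.

Seven of the ten are semicomplete, and for them $\beta_3$ counts
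Hamiltonian cycles. Two are undirected, so \cite{msw} applies. The
remaining one, which misses $12,21,34$, lies between two digraphs with
equal Betti numbers, so Corollary~\ref{mono} applies. For all weights
and all fields we obtain:
\[
\begin{array}{|l|c|}\hline
\text{missing arcs}&(\beta_1,\beta_2,\beta_3)\\\hline
\text{none}&(7,12,6)\\
\{12\},\ \{12,21\}&(6,9,4)\\
\{12,34\},\ \{12,21,34\},\ \{12,21,34,43\}&(6,8,3)\\
\{12,23\}&(5,7,3)\\
\{12,23,31\}&(4,6,3)\\
\{12,23,34\}&(5,6,2)\\
\{12,23,34,41\}&(5,5,1)\\\hline
\end{array}
\]
The Cyc complex is minimal only in the first row. The last row is
Gorenstein but not a complete intersection. Its parking function ideal
has Betti numbers $(5,6,2)$, by Corollary~\ref{parking}, since adding
the arc $41$ gives the preceding row. So the equality of the Betti
numbers of $I(\mcl)$ and $M_G$, proved for undirected graphs in
\cite{msw,mos1}, fails for digraphs.

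\end{document}
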